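\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Vanishing viscosity and perfect equilibrium payoffs for nonzero-sum differential games}
\author{Claude}
\date{Autonomous unpublished manuscript}
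\maketitle

\begin{abstract}
We determine all vanishing viscosity limits of the Nash system for $N$-player differential games with concave payoffs and linearly independent control directions. For each smooth nondegenerate noise, such a game has exactly one Nash equilibrium, and it is Markovian. We let the diffusion matrix tend to zero uniformly, together with a $C^1$ perturbation of the terminal payoff. The possible limits of the equilibrium payoff are exactly the subgame perfect equilibrium payoffs of the deterministic game with memory and public randomization. They form the largest solution of an explicit family of Hamilton--Jacobi inequalities. For a generic terminal payoff, the noise alone produces all of them.
\end{abstract}

\section{Introduction}

The value of a zero-sum differential game can be obtained by adding a small noise and letting it vanish. This method goes back to Fleming \cite{Fl}. By the theory of viscosity solutions \cite{CIL}, the limit depends neither on the choice of the noise nor on vanishing perturbations of the data.

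For nonzero-sum games there are two separate theories. In the first, the players remember the past and punish deviations. Kononenko \cite{K} and Tolwinski, Haurie and Leitmann \cite{THL} treated deterministic games in this way. Buckdahn, Cardaliaguet and Rainer \cite{BCR} treated stochastic games, and Lin \cite{L} allowed cost functionals given by backward stochastic differential equations (BSDEs). These works need no nondegeneracy, and they typically produce a large set of payoffs. Sets of equilibrium payoffs have since been studied through dynamic programming by Feinstein, Rudloff and Zhang \cite{FRZ}, and through BSDEs by Qiao and Zhang \cite{QZ}.

The second theory looks for feedback equilibria by solving the Nash system
\begin{equation}\label{nash}
\partial_tV+\tfrac12\tr\big(a(t,x)D^2V\big)+H(t,x,DV)=0,\qquad V(T,\cdot)=\gamma,
\end{equation}
for $V=(V_1,\dots,V_N)$, or the associated BSDE. See Friedman \cite{F}, Bensoussan and Frehse \cite{BF}, and Hamad\`ene, Lepeltier and Peng \cite{HLP}. Here $a$ must be nondegenerate, and the equilibrium is often unique. For $a=0$ the system is in general ill posed (Bressan and Shen \cite{BS}, Bressan \cite{B}), and feedback payoffs can be unstable even on the line (Cardaliaguet \cite{C}).

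What does the second theory give as $a\to0$? One may hope that it selects a payoff of the first theory, or at least a small part of them, since a smooth Markovian equilibrium has no memory with which to punish. The closest result we know is due to Averboukh \cite{A}. He showed, for two players, that limits of this kind belong to the convex hull of the Nash equilibrium payoffs.

In this paper we identify the set of limits, for any number of players and any horizon. Firstly, we characterize the subgame perfect equilibrium payoffs of the deterministic game by Hamilton--Jacobi inequalities (Theorem \ref{t1}). Secondly, and this is the main result, we prove that these payoffs are exactly the limits of solutions of (\ref{nash}) as $a\to0$ uniformly and $\gamma$ tends to the terminal payoff in $C^1$ (Theorem \ref{t2}). Finally, for a generic terminal payoff, $\gamma$ can be kept fixed (Theorem \ref{t3}). Thus the two theories meet in the limit, and small noise of unspecified form excludes no perfect equilibrium payoff. In an economic model, for instance, collusion sustained by threats can be reproduced by the unique equilibrium of an arbitrarily small Markovian perturbation.

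We borrow three ideas from repeated games: self-generation (Abreu, Pearce and Stacchetti \cite{APS}), enforcement on tangent hyperplanes (Fudenberg, Levine and Maskin \cite{FLM}), and the directional score of Fudenberg and Levine \cite{FL}. Theorem \ref{t1} is related to the folk theorem of P\c{e}ski and Wiseman \cite{PW} for finitely many states. Half-relaxed limits and sup-convolutions come from viscosity theory \cite{CIL}. Our conclusion is similar in spirit to the theorem of Weinstein and Yildiz \cite{WY} on perturbations of beliefs. The main new tool is Lemma \ref{mix}, a controllability result in which the control is the diffusion matrix. It lets the noise store a continuation payoff in the fine position of the state. The noises it produces are anisotropic and depend on $(t,x)$. We do not decide which payoffs are limits for the particular family $a=\varepsilon I$.

Section 2 contains the assumptions and the standard facts on (\ref{nash}). Section 3 contains the three theorems and their proofs.

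\section{Preliminaries}

Fix $N\ge2$ and $T>0$. The state space is the torus $\T^n=\R^n/\Z^n$, and increments of paths are computed in $\R^n$. We write $\|\cdot\|$ for the supremum norm, $\e_1,\dots,\e_N$ for the canonical basis of $\R^N$, and $\B_r$ for the closed ball of $\R^N$ with centre $0$ and radius $r$. Gradients are row vectors. We shall use the cancellation rule: if $P$ is compact and convex and $E+\B_r\subset P+\B_r$, then $E\subset P$.

Player $i$ chooses $u_i$ in a nonempty compact convex set $U_i\subset\R^{d_i}$, $d_i\ge1$, and $U=\prod_iU_i$. In the deterministic game starting at $(t,x)$,
\[
\dot X_s=b(s,X_s,u_s),\qquad X_t=x,
\]
and player $i$ maximizes the $i$th component of $g(X_T)+\int_t^Tf(s,X_s,u_s)\,ds$. We assume the following throughout.

\medskip
$(H1)$ $b(t,x,u)=b_0(t,x)+\sum_iG_i(t,x)u_i$. The maps $b_0$, $G_i$, $f$ and $D_{u_i}f_i$ are Lipschitz, and $g\in C^1(\T^n;\R^N)$.

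$(H2)$ There is $c>0$ such that, for all $(t,x)$ and $u,u'\in U$,
\[
\sum_i\big(D_{u_i}f_i(t,x,u)-D_{u_i}f_i(t,x,u')\big)(u_i-u_i')\le-c|u-u'|^2.
\]

$(H3)$ The matrix $(G_1,\dots,G_N)(t,x)$ is injective for all $(t,x)$. In particular $n\ge2$.
\medskip

Condition $(H2)$ is the strong form of Rosen's concavity condition \cite{R}. Condition $(H3)$ holds, for example, when each player chooses the velocity of his own coordinates.

For $p\in\R^{N\times n}$, consider the static game with payoff vector $pb(t,x,u)+f(t,x,u)$. Its Nash equilibria are the solutions of a strongly monotone variational inequality. Hence there is exactly one, $\hat u(t,x,p)$. It is Lipschitz in $p$, and Lipschitz in $(t,x)$ with constant $C(1+|p|)$. The Hamiltonian in (\ref{nash}) is
\[
H(t,x,p)=pb(t,x,\hat u(t,x,p))+f(t,x,\hat u(t,x,p))\in\R^N.
\]
It has linear growth in $p$. Since $b$ is bounded, we have for all arguments
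\begin{equation}\label{lip}
|H(t',x',p')-H(t,x,p)|\le C(1+|p|)^2\big(|t'-t|+|x'-x|+|p'-p|\big).
\end{equation}

A \emph{noise} is a $C^\infty$ map $a$ from $[0,T]\times\T^n$ to the positive definite symmetric $n\times n$ matrices. A \emph{step noise} is a concatenation in time of finitely many such maps, each defined on a compact interval. The next lemma is classical semilinear parabolic theory, global existence being due to the linear growth of $H$; see \cite{F,Lu}.

\begin{lemma}\label{pde}
For a step noise $a$ and $\gamma\in C^1(\T^n;\R^N)$, system (\ref{nash}) has a unique solution $V=V^{a,\gamma}$ such that $V$ and $DV$ are continuous on $[0,T]\times\T^n$ and $V$ is $C^{1,2}$ on each time step for $t<T$. If $\gamma$ belongs to the H\"older space $C^{5/2}$, then $V(t,\cdot)$ is bounded in $C^{5/2}$.
\end{lemma}

Let $X$ start at $(t,x)$, with diffusion matrix $a$ and drift $b(r,X_r,u_r)$, where $u_r=\hat u(r,X_r,DV(r,X_r))$. It\^o's formula gives
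\begin{equation}\label{rep}
V(t,x)=\E\Big[V(s,X_s)+\int_t^sf(r,X_r,u_r)\,dr\Big],\qquad t\le s\le T.
\end{equation}
In particular $\|V\|\le\|\gamma\|+T\|f\|$.

The stochastic game with data $(a,\gamma)$ is understood in the weak formulation. Under a reference measure, $dX=a^{1/2}(s,X)\,dB$ and $X_t=x$, where $B$ is a Brownian motion. Controls are progressively measurable for the filtration of $X$, and they produce the drift $b$ by a Girsanov transformation. The feedback above is a Nash equilibrium with payoff $V^{a,\gamma}(t,x)$, by It\^o's formula.

\begin{lemma}\label{stab}
This is the only Nash equilibrium. Moreover, if $V=V^{a,\gamma}$ and $a'\ge\mu I$ with $\mu>0$, then
\[
\|V^{a',\gamma'}-V\|^2\le C\Big(\|\gamma'-\gamma\|^2+\int_0^T\big\|\tr\big((a'-a)D^2V\big)(s,\cdot)\big\|^2ds\Big),
\]
where $C$ depends only on $\mu$, $\|DV\|$ and the constants of the game.
\end{lemma}

\begin{proof}
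Take a Nash equilibrium $u$ for $(a',\gamma')$. Its payoff is $Y_t$, where, under the reference measure,
\[
Y_s=\gamma'(X_T)+\int_s^T\big(Z_rb+f\big)(r,X_r,u_r)\,dr-\int_s^TZ_r\,dX_r.
\]
By the strict comparison theorem \cite{EPQ}, each $u_i$ maximizes the $i$th generator almost everywhere. So $u=\hat u(\cdot,X,Z)$. The pair $(Y-V(\cdot,X),Z-DV(\cdot,X))$ then solves a BSDE whose generator is bounded by $C|Z-DV|+\frac12|\tr((a'-a)D^2V)|$, by (\ref{lip}). The usual $L^2$ estimate \cite{EPQ} gives the inequality. For $(a',\gamma')=(a,\gamma)$ it also gives $Z=DV(\cdot,X)$.
\end{proof}

\section{Perfect equilibrium payoffs and vanishing viscosity limits}

We first characterize the perfect equilibrium payoffs (Theorem \ref{t1}). We then show that they are the vanishing viscosity limits (Theorems \ref{t2} and \ref{t3}).

For a unit vector $\theta\in\R^N$ and a row vector $q\in\R^n$, put
\[
\cH_\theta(t,x,q)=
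\begin{cases}
\displaystyle\max_{u\in U}\{qb(t,x,u)+\theta\cdot f(t,x,u)\},&\theta\notin\{-\e_1,\dots,-\e_N\},\\[2mm]
\displaystyle\max_{u_{-i}}\min_{u_i}\{qb(t,x,u)-f_i(t,x,u)\},&\theta=-\e_i.
\end{cases}
\]
The first line expresses feasibility and the second individual rationality. Comparing the expressions in braces gives, for $\chi\in[0,1]$ and uniformly in $\theta$,
\begin{equation}\label{str}
|\chi\cH_\theta(s,z,q)-\cH_\theta(t,x,\chi q+q')|\le C\Big(1-\chi+|q'|+(|t-s|+|x-z|)(1+\chi|q|)\Big).
\end{equation}

\begin{lemma}\label{score}
$\cH_\theta(t,x,q)=\max\{\theta\cdot H(t,x,p):\ \theta^{\top}p=q\}$.
\end{lemma}

\begin{proof}
If $\theta^\top p=q$, then $\theta\cdot H=qb(\hat u)+\theta\cdot f(\hat u)$. If moreover $\theta=-\e_i$, then $\hat u_i$ minimizes $qb-f_i$ given $\hat u_{-i}$. Hence $\theta\cdot H\le\cH_\theta$.

Conversely, let $u$ attain $\cH_\theta(t,x,q)$. By $(H3)$ there are matrices $L_j$ with $L_jG_j=I$ and $L_jG_i=0$ for $i\ne j$. For each $j$ with $\theta\ne\pm\e_j$, choose $c^j\perp\theta$ with $c^j_j=1$. Summing over these $j$, put
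\[
p=\theta q-\sum_jc^j\big(D_{u_j}f_j(t,x,u)+\theta_jqG_j\big)L_j.
\]
Then $\theta^\top p=q$. For these $j$ the $j$th row of $p$ satisfies $p_jG_j+D_{u_j}f_j(t,x,u)=0$, so $u_j$ is a best reply by concavity. If $\theta=\pm\e_i$, then $p_i=\pm q$, and $u_i$ is a best reply by the choice of $u$. Thus $u=\hat u(t,x,p)$.
\end{proof}

\begin{definition}\label{sub}
A compact set $S\subset[0,T]\times\T^n\times\R^N$ is a subsolution if

(i) $y=g(x)$ whenever $(T,x,y)\in S$;

(ii) whenever $|\theta|=1$, $\varphi\in C^2$, and $\theta\cdot y-\varphi(t,x)$ attains its maximum over $S$ at a point with $t<T$, we have at that point
\[
\partial_t\varphi+\cH_\theta(t,x,D\varphi)\ge0.
\]
We write $S(t,x)=\{y:(t,x,y)\in S\}$. This set may be empty.
\end{definition}

\begin{lemma}\label{max}
There is a largest subsolution $\V=\V_g$. Its sections are nonempty and convex, and
\begin{equation}\label{bar}
\V(t,x)\subset g(x)+\B_{C_0(T-t)},\qquad C_0=\|Dg\|\|b\|+\|f\|+1.
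\end{equation}
If $a_k$ are noises, $\|a_k\|\to0$, $\|g_k-g\|\to0$ and $(t_k,x_k)\to(t,x)$, then every limit point of $V^{a_k,g_k}(t_k,x_k)$ belongs to $\V(t,x)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be smooth and close to $g$ in $C^1$. The function $\varphi=\theta\cdot\gamma+C_0(T-t)$ violates the inequality in (ii) everywhere. So the corresponding maximum over a nonempty subsolution is attained at $t=T$. Letting $\gamma\to g$ proves (\ref{bar}) for every subsolution.

Let $\V$ be the closure of the union of all subsolutions. It is compact and satisfies (i). To check (ii), we may assume that the maximum is strict in $(t,x)$. Then $(t,x)$ is a limit of maximum points for subsolutions, and we use the continuity of $\cH_\theta$ for fixed $\theta$. Convexifying the sections preserves compactness, (i) and (ii). Hence the sections of $\V$ are convex.

Let $V^k=V^{a_k,g_k}$, and let $S$ be the set of all limit points of sequences $(t_k,x_k,V^k(t_k,x_k))$. It is compact and has nonempty sections. It satisfies (i) by (\ref{rep}). Consider a strict maximum as in (ii). Along a subsequence, $\theta\cdot V^k-\varphi$ has maximum points converging to $(t,x)$. At these points $\theta^\top DV^k=D\varphi$, so (\ref{nash}) and Lemma \ref{score} give
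\[
0\le\partial_t\varphi+\tfrac12\tr(a_kD^2\varphi)+\cH_\theta(\cdot,\cdot,D\varphi).
\]
Thus $S$ is a subsolution, and $S\subset\V$.
\end{proof}

We turn to the game with memory. Divide $[t,T]$ into intervals of equal length $h$. At the beginning of each interval, an independent uniform random variable is drawn publicly. The players then choose simultaneously their actions for that interval, as Borel functions of all draws so far and all past actions. A strategy profile is \emph{$\varepsilon$-perfect} if, at each date and after each history preceding the draw, no player can gain more than $\varepsilon$ in expectation by changing his continuation strategy. The following is a subgame perfect counterpart of the Nash equilibrium payoffs of \cite{K,BCR,L}.

\begin{definition}
A vector $e\in\R^N$ is a perfect equilibrium payoff at $(t,x)$ if, for every $\varepsilon>0$, there are a mesh $h\le\varepsilon$ and an $\varepsilon$-perfect profile whose expected payoff is within $\varepsilon$ of $e$.
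\end{definition}

\begin{theorem}\label{t1}
For $t<T$, the set of perfect equilibrium payoffs at $(t,x)$ is $\V(t,x)$.
\end{theorem}

The sections of $\V$ are only known to be upper semicontinuous, and they may have empty interior. The next lemma replaces them by polytopes spanned by regular functions. It serves for both Theorem \ref{t1} and Theorem \ref{t2}. It is important that $\kappa$ and $M$ do not depend on $R$.

\begin{lemma}\label{fin}
Let $0<T_1<T$ and $\varepsilon>0$. There are $\kappa,M>0$ with the following property. For every $R>0$ there are $\lambda>0$ and functions $y_1,\dots,y_K:[0,T_1]\times\T^n\to\R^N$, with $C^2$ norms at most $M$, such that $P(t,x)=\conv\{y_m(t,x):m\le K\}$ satisfies:

(a) $\V(t,x)+\B_\kappa\subset P(t,x)\subset g(x)+\B_{C_0(T-t)+\varepsilon}$.

(b) For each $(m,t,x)$ there is a matrix $p$, $|p|\le M$, such that the affine map
\begin{equation}\label{zeta}
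\zeta(\xi)=\big(p-Dy_m(t,x)\big)\xi-\partial_ty_m(t,x)-H(t,x,p)
\end{equation}
satisfies
\[
y_m(t',x')+h\zeta(\xi)+\B_{\kappa h}\subset P(t',x')
\]
whenever $|\xi|\le R$, $0\le h\le\lambda$ and $|t'-t|+|x'-x|\le\lambda$.
\end{lemma}

\begin{proof}
{\bf Step 1}: \emph{A compact family.} We choose a constant $L$, and then small numbers $\eta,\alpha,\beta$, in this order. Put $r(t)=2\alpha\exp(Lt)$ and
\[
\rho(t,x;s,z)=\Big(\alpha^2+(t-s)^2+\pi^{-2}\sum_j\sin^2\pi(x_j-z_j)\Big)^{1/2},\qquad
l=(\rho-r(t))^+,\qquad \chi=\exp(-l^3/\beta^3).
\]
Then $\chi$ is positive and $C^2$, $|D_x\rho|\le1$, and $|t-s|+|x-z|\le C\rho$. A partition of unity gives a smooth $y^0$ such that each $y^0(t,x)$ is a convex combination of points $y$ with $(s,z,y)\in\V$ and $\rho(t,x;s,z)\le2\alpha$. For these points $\chi=1$. Let $\mathcal Y$ be the family of functions
\[
Y(t,x)=y^0(t,x)+\chi(t,x;s,z)\big(y+\eta(1+t)v-y^0(t,x)\big),\qquad(s,z,y)\in\V,\quad v\in\B_1,
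\]
on $[0,T_1]\times\T^n$. It is compact in $C^2$. Put $\Sigma(t,x)=\conv\{Y(t,x):Y\in\mathcal Y\}$. Taking $(s,z)=(t,x)$ shows that $\V(t,x)+\B_\eta\subset\Sigma(t,x)$.

Fix $(t,x)$ and a unit vector $\theta$, and let $Y$ maximize $\theta\cdot Y(t,x)$ over $\mathcal Y$. Then $v=\theta$ and
\[
\theta\cdot Y(t,x)=\theta\cdot y^0(t,x)+\chi w,\qquad w=\theta\cdot(y-y^0(t,x))+\eta(1+t).
\]
By the choice of $y^0$ we have $\chi w\ge\eta$. Since $w$ is bounded, it follows that $w\ge\eta$ and $\chi\ge c_\eta$, with $c_\eta\in(0,1]$ independent of $\alpha,\beta$. Hence $l\le C_\eta\beta$. For small $\alpha$ and then small $\beta$, we get $\rho\le2r(t)$ and $s<T$. Also $\theta\cdot Y(t,x)\le\theta\cdot y+\eta(1+T)$. With (\ref{bar}) this gives, for small $\eta$ and $\alpha$,
\[
\Sigma(t,x)\subset g(x)+\B_{C_0(T-t)+\varepsilon}.
\]
Put $r_0=c_\eta\eta$. Varying $v$ shows that $Y(t,x)-r_0\theta+\B_{r_0}\subset\Sigma(t,x)$. A boundary point $y^*$ of $\Sigma(t,x)$ with outer normal $\theta$ is a convex combination of such maximizers. Therefore
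\begin{equation}\label{ball}
y^*-r_0\theta+\B_{r_0}\subset\Sigma(t,x).
\end{equation}

{\bf Step 2}: \emph{A strict inequality for the maximizers.} Keep $(t,x)$, $\theta$ and $Y$ as above, and put $d=3l^2\chi/\beta^3$. At $(t,x;s,z)$ we have
\[
\partial_t\chi+\partial_s\chi=Lrd,\qquad D_x\chi=-D_z\chi,\qquad|D_x\chi|\le d,\qquad1-\chi\le l^3/\beta^3\le C_\eta\beta d.
\]
Let $\varphi(s',z')=\chi w/\chi(t,x;s',z')$, with the numerator frozen. By the maximality of $Y$, the function $\theta\cdot y'-\varphi(s',z')$ attains its maximum over $\V$ at $(s,z,y)$. Definition \ref{sub} gives
\[
w\,\partial_s\chi\le\chi\cH_\theta(s,z,q),\qquad q=wD_x\chi/\chi.
\]
On the other hand, at $(t,x)$,
\[
\theta\cdot\partial_tY=(1-\chi)\theta\cdot\partial_ty^0+w\,\partial_t\chi+\chi\eta,\qquad
\theta^\top DY=(1-\chi)\theta^\top Dy^0+\chi q.
\]
We apply (\ref{str}), with $\rho\le2r$ and $\chi|q|\le wd$. For a constant $C_1$ depending only on the game, we obtain
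\[
\theta\cdot\partial_tY+\cH_\theta(t,x,\theta^\top DY)\ge\chi\eta-C_1r+(L-C_1)wrd-C_{\alpha,\eta}\beta d.
\]
Take $L=C_1+1$. Choose $\alpha$ so small that $C_1r(T)\le r_0/2$, and then $\beta$ so small that $C_{\alpha,\eta}\beta\le2\alpha\eta$. With $\kappa=r_0/8$, we conclude that
\begin{equation}\label{strict}
\theta\cdot\partial_tY+\cH_\theta(t,x,\theta^\top DY)\ge4\kappa.
\end{equation}

{\bf Step 3}: \emph{Choice of $p$.} We claim that there are $\iota\in(0,r_0/2)$ and $M$ with the following property. If $\theta\cdot Y(t,x)$ is within $\iota$ of its maximum over $\mathcal Y$, then some $p$ with $|p|\le M$ satisfies
\begin{equation}\label{p}
\theta^\top p=\theta^\top DY(t,x),\qquad\theta\cdot\big(\partial_tY(t,x)+H(t,x,p)\big)\ge3\kappa.
\end{equation}
Indeed, for an exact maximizer, Lemma \ref{score} and (\ref{strict}) give such a $p$ with $4\kappa$ in place of $3\kappa$. For nearby $(Y',t',x',\theta')$, use $p+\theta'\theta'^\top(DY'(t',x')-p)$. The claim follows by compactness. We enlarge $M$ so that it bounds $\mathcal Y$ in $C^2$.

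Now take any $Y\in\mathcal Y$ and any $(t,x)$. If $Y(t,x)+\B_\iota\subset\Sigma(t,x)$, put $p=0$. Otherwise a nearest boundary point has the form $Y(t,x)+\iota'\theta$, with $0\le\iota'<\iota$ and outer normal $\theta$. In this case take $p$ from (\ref{p}), and note that (\ref{ball}) implies
\[
Y(t,x)-\tfrac12r_0\theta+\B_{r_0/2}\subset\Sigma(t,x).
\]
Define $\zeta$ by (\ref{zeta}), with $Y$ in place of $y_m$. For $|\xi|\le R$, the elements of $\zeta(\xi)+\B_{2\kappa}$ are uniformly bounded. In the second case their scalar product with $\theta$ is at most $-\kappa$. Hence there is $\lambda_0\in(0,1]$, independent of $(Y,t,x)$, such that in both cases
\[
Y(t,x)+\lambda_0\zeta(\xi)+\B_{2\kappa\lambda_0}\subset\Sigma(t,x),\qquad|\xi|\le R.
\]

Let $y_1,\dots,y_K$ be a $(\kappa\lambda_0/2)$-net of $\mathcal Y$ for the supremum norm. Then $P\subset\Sigma\subset P+\B_{\kappa\lambda_0/2}$. Since $\eta\ge8\kappa$, cancellation gives (a). Cancellation and uniform continuity give the inclusion in (b) for $h=\lambda_0$ and $(t',x')$ uniformly close to $(t,x)$. It extends to $h\le\lambda_0$ by convexity, because $y_m(t',x')\in P(t',x')$.
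\end{proof}

We call the index $m$ a \emph{colour}.\medskip

\begin{proof}[Proof of Theorem \ref{t1}, sufficiency]
Let $e\in\V(t,x)$ and $0<\varepsilon<T-t$. Apply Lemma \ref{fin} with $T_1=T-\varepsilon$ and $R=\|b\|+1$. Take a small mesh $h$, with dates $t_k$, and let $t_{k^*}$ be the last date not exceeding $T_1$. We define promised payoffs $\Pi_k\in P(t_k,X_{t_k})$, starting from $\Pi_0=e$.

At date $t_k$, $k<k^*$, the public draw selects a colour $m$ in such a way that $y_m(t_k,X_{t_k})$ has conditional mean $\Pi_k$. The probabilities can be chosen Borel. Let $\bar x$ be a point nearest to $X_{t_k}$ in a fixed finite $h$-net of $\T^n$, and take $p,\zeta$ from (b) for $(m,t_k,\bar x)$. The prescribed actions are $\hat u(t_k,\bar x,p)$. Whatever actions $u$ are played, put
\[
\Pi_{k+1}=y_m(t_{k+1},X_{t_{k+1}})+h\zeta\big((X_{t_{k+1}}-X_{t_k})/h\big)\in P(t_{k+1},X_{t_{k+1}}).
\]
Taylor's formula gives
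\[
\int_{t_k}^{t_{k+1}}f\,ds+\Pi_{k+1}-y_m(t_k,X_{t_k})=h\big((pb+f)(t_k,\bar x,u)-H(t_k,\bar x,p)\big)+O(h^2).
\]
The main term vanishes if all players conform. Its $i$th component is nonpositive if only player $i$ deviates. From $t_{k^*}$ on, prescribe any fixed actions. By (a), every continuation payoff from that date is within $C(\varepsilon+h)$ of $\Pi_{k^*}$, with $C$ independent of $\varepsilon$.

Sum these relations from any history at a date $t_k\le t_{k^*}$. Up to an error $C\varepsilon+O(h)$, conforming yields $\Pi_k$, and a deviating player gets at most his component of $\Pi_k$. At later dates no player can gain more than $C\varepsilon$. Since $\varepsilon$ and then $h$ can be arbitrarily small, $e$ is a perfect equilibrium payoff.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}, necessity]
Let $S_\varepsilon$ be the set of $(t,x,y)$ such that $y$ is the payoff of an $\varepsilon$-perfect profile from $(t,x)$ with mesh at most $\varepsilon$. For $t=T$ this means $y=g(x)$. It suffices to show that the compact set $S=\bigcap_{\varepsilon>0}\overline{S_\varepsilon}$ is a subsolution. Property (i) is clear.

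Let $\theta\cdot y-\varphi$ attain its maximum over $S$ at $(t,x,y)$, $t<T$, and normalize the maximum to $0$. By compactness, $\theta\cdot y'-\varphi\le o(1)$ on $S_\varepsilon$ as $\varepsilon\to0$. Choose $(t_\varepsilon,x_\varepsilon,y_\varepsilon)\in S_\varepsilon$ converging to $(t,x,y)$, with the associated profiles. Fix $s\in(t,T)$, and let $s_\varepsilon$ be the first date after $s$. After any history, the continuation payoff at $s_\varepsilon$ lies in $S_\varepsilon(s_\varepsilon,X_{s_\varepsilon})$. So, along the prescribed play,
\begin{equation}\label{dpp}
\theta\cdot y_\varepsilon\le\E\Big[\int_{t_\varepsilon}^{s_\varepsilon}\theta\cdot f\,dr+\varphi(s_\varepsilon,X_{s_\varepsilon})\Big]+o(1).
\end{equation}
Suppose that $\theta$ is not one of the $-\e_i$. Subtract $\varphi(t_\varepsilon,x_\varepsilon)$, let $\varepsilon\to0$, divide by $s-t$ and let $s\downarrow t$. This gives (ii).

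Suppose that $\theta=-\e_i$. By the equilibrium property, (\ref{dpp}) also holds when player $i$ deviates before $s_\varepsilon$ and conforms afterwards. After each draw he knows the actions $u_{-i}$ that the others will take. Let him play the unique minimizer of $D\varphi(t,x)b(t,x,\cdot,u_{-i})-f_i(t,x,\cdot,u_{-i})$. The same limits give (ii).
\end{proof}

We now state the main results.

\begin{theorem}\label{t2}
Let $t<T$, $x\in\T^n$ and $e\in\R^N$. The following are equivalent:

(i) $e$ is a perfect equilibrium payoff at $(t,x)$, that is, $e\in\V(t,x)$;

(ii) there are noises $a_k$ and smooth functions $g_k$ such that
\[
\|a_k\|\to0,\qquad\|g_k-g\|_{C^1}\to0,\qquad V^{a_k,g_k}(t,x)\to e.
\]
\end{theorem}

\begin{theorem}\label{t3}
Fix $b$, $f$ and $(t,x)$ with $t<T$. For all $g$ in a dense $G_\delta$ subset of $C^1(\T^n;\R^N)$, there is a sequence of noises with $\|a_k\|\to0$ such that the set of limit points of $V^{a_k,g}(t,x)$ is exactly $\V_g(t,x)$.
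\end{theorem}

\begin{remark}\label{big}\rm
The set of limits has interior points under the usual hypothesis of the folk theorem. Consider the static game with payoffs $\ell(u)=Dg(x_0)b(T,x_0,u)+f(T,x_0,u)$, and put
\[
\mathcal F=\Big\{v\in\conv\ell(U):\ v_i\ge\min_{u_{-i}}\max_{u_i}\ell_i(u)\ \text{for all }i\Big\}.
\]
If $\mathcal F'$ is a compact subset of the interior of $\mathcal F$, then $g(x)+(T-t)\mathcal F'\subset\V(t,x)$ near $(T,x_0)$.

To see this, let $S$ have these sections on the cone $|x-x_0|\le r-\|b\|(T-t)$, and empty sections elsewhere. Every direction $(1,b(t,x,u))$ keeps us in the cone. At a maximum as in Definition \ref{sub}, we therefore have
\[
\partial_t\varphi+\cH_\theta(t,x,D\varphi)\ge\cH_\theta(t,x,\theta^\top Dg(x))-\max_{v\in\mathcal F'}\theta\cdot v.
\]
At $(T,x_0)$ the right side is positive, uniformly in $\theta$. By (\ref{str}), $S$ is a subsolution for small $r$. The same $r$ works for all terminal payoffs in a $C^1$ neighbourhood of $g$. By Theorem \ref{t3}, for a generic member of this neighbourhood the limits produced by the noise alone fill a set with nonempty interior.
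\end{remark}

\begin{remark}\rm
The perturbation of $g$ in Theorem \ref{t2} cannot always be dropped. Take $N=n=2$, $\dot X_i=u_i\in[-1,1]$, $f_i=u_{3-i}-u_i^2/2$ and $g=0$. Then $V^{a,0}=0$ for every noise. But the sections $(T-t)\{v\in\conv f(U):v_1,v_2\ge-1\}$ form a subsolution. In particular, the cooperative payoff $(T-t)(\frac12,\frac12)$ is a limit in the sense of Theorem \ref{t2}.
\end{remark}

Both theorems follow from the next proposition, whose proof we postpone.

\begin{proposition}\label{main}
Let $t_0<T$, $e\in\V(t_0,x_0)$ and $\delta\in(0,1)$. There are a step noise $a$ and a smooth $\gamma$ such that $\|a\|\le2\delta$, $\|\gamma-g\|_{C^1}\le\delta$ and $|V^{a,\gamma}(t_0,x_0)-e|\le\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t2}]
Lemma \ref{max} shows that (ii) implies (i). For the converse, take $(a,\gamma)$ from Proposition \ref{main} and mollify $a$ in time. This preserves its upper and lower bounds, and the mollifications converge to $a$ in $L^2(0,T;C^0)$. Since $D^2V^{a,\gamma}$ is bounded, the solutions converge uniformly by Lemma \ref{stab}. Now let $\delta\to0$.
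\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $k\ge1$ and an open ball $O\subset\R^N$ with rational centre and radius, let $\mathcal G_{O,k}$ be the set of $g\in C^1$ such that $V^{a,g}(t,x)\in O$ for some noise with $\|a\|<1/k$. It is open by Lemma \ref{stab}, so its boundary is closed and nowhere dense. Let $g$ lie outside these countably many boundaries. If $O$ meets $\V_g(t,x)$, then $g$ is in the closure of $\mathcal G_{O,k}$ by Theorem \ref{t2}, and hence in $\mathcal G_{O,k}$. Enumerate these balls as $O_1,O_2,\dots$, and choose $a_k$ with $\|a_k\|<1/k$ and $V^{a_k,g}(t,x)\in O_k$. Every point of $\V_g(t,x)$ is then a limit point. By Lemma \ref{max} there are no others.
\end{proof}

The proof of the proposition needs two lemmas. The first moves one coordinate close to a lattice, whatever the drift. Put $\Lambda=\|b\|+1$.

\begin{lemma}\label{snap}
Let $\mathcal L$ be a translate of $\ell\Z$. Let $0<\sigma\le1$, $8\Lambda\sigma\le\ell$ and $0<\omega\le\sigma^2/4$. Let $A:[0,\sigma]\times\R\to[0,1]$ be smooth and $\ell$-periodic in the second variable, with
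\[
A(s,z)=0\ \text{ if }\dist(z,\mathcal L)\le\omega+\Lambda s,\qquad A(s,z)=1\ \text{ if }\dist(z,\mathcal L)\ge2\omega+\Lambda s.
\]
Let $\xi$ be a real It\^o process with drift bounded by $\Lambda$ and variance rate $\delta A(s,\xi_s)+\omega^2$. Then
\[
\sup_{s\le\sigma}|\xi_s-\xi_0|\le2\ell,\qquad\dist(\xi_\sigma,\mathcal L)\le2\Lambda\sigma,
\]
except with probability at most $C\exp(-c\delta\sigma/\ell^2)+6\sqrt\omega$. Here $C,c>0$ are absolute constants.
\end{lemma}

\begin{proof}
Let $s^*$ be the first time at which $\dist(\xi_s,\mathcal L)\le2\omega+\Lambda s$. Before $s^*$, the process stays between two consecutive lattice points. Its martingale part is then a Brownian motion with variance rate at least $\delta$ which stays in $[-2\ell,2\ell]$. Hence $\mathbb P(s^*>\sigma)\le C\exp(-c\delta\sigma/\ell^2)$.

Take the lattice point nearest to $\xi_{s^*}$ as origin, and put $r_s=\pm\xi_s-\Lambda s-\omega$ for either sign. Then $r$ has nonpositive drift, $r_{s^*}\le\omega$, and $A(s,\xi_s)=0$ when $r_s\in[-\omega,0]$. Choose a nondecreasing convex $\Phi\in C^2$ with $r^+\le\Phi(r)\le r^++\omega$ and $\Phi''\le(2/\omega)1_{[-\omega,0]}$. By It\^o's formula, $\Phi(r_s)+\omega(\sigma-s)$ is a nonnegative supermartingale after $s^*$, with initial value at most $3\omega$. So $r$ exceeds $\sqrt\omega$ with probability at most $3\sqrt\omega$. Outside these two events, $|\xi_s|\le\Lambda s+\omega+\sqrt\omega\le2\Lambda\sigma$ on $[s^*,\sigma]$.
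\end{proof}

Let $\nu$ be the reciprocal of a large integer. Put
\[
\tau=(n+2)\nu^5,\qquad\Gamma_m=\nu^3\big((m/K,0,\dots,0)+\Z^n\big)\subset\T^n,\quad m=1,\dots,K.
\]
Suppose that a solution of (\ref{nash}) is close to $y_m$ near $\Gamma_m$ for each $m$. The second lemma says that, a time $\tau$ earlier, we can make it approximate any continuous function with values well inside the convex hull of the $y_m$. The accuracy is arbitrary, so errors will not accumulate when we iterate.

\begin{lemma}\label{mix}
Given $\delta\in(0,1)$, $K$ and $M'$, there are $C,\nu_0>0$ such that the following holds for $\nu<\nu_0$ and $[t,t+\tau]\subset[0,T]$. Let $y_1,\dots,y_K\in C^1(\T^n;\R^N)$ and $v\in C^{5/2}(\T^n;\R^N)$ satisfy $\|y_m\|_{C^1}\le M'$ and $\|v\|\le M'$. Suppose that, for some $\eta\ge0$ and all $m$,
\begin{align*}
|v(x)-y_m(x)|&\le\eta\qquad\text{if }\dist(x,\Gamma_m)\le\nu^{9/2},\\
|y_m(x+\xi)-y_m(x)-Dy_m(x)\xi|&\le\eta\qquad\text{if }|\xi|\le3n\nu^3.
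\end{align*}
Let $F$ be continuous, with $F(x)+\B_{2\eta+C\nu^5}\subset\conv\{y_m(x):m\le K\}$ for all $x$. Then $F$ is a uniform limit of functions $V(t,\cdot)$, where $V$ solves the Nash system on $[t,t+\tau]$ with $V(t+\tau,\cdot)=v$ and with a step noise bounded by $2\delta$.
\end{lemma}

\begin{proof}
{\bf Step 1}: \emph{The noise.} Fix an integer $J\ge11$. The constants $C$ and $\nu_0$ will not depend on $J$. Divide $\T^n$ into cubes $Q$ of side $s_0=\nu^{J-6}$, with centres $x_Q$. To each cube attach a probability vector $\phi^Q\in\R^K$, to be chosen in Step 3. Cut $Q$ orthogonally to the first axis into $K$ slabs with relative widths $\phi^Q_m$, and give colour $m$ to the $m$th slab.

The noise acts in the following successive stages. The number $\omega>0$ is small, depending on $\nu$ and $J$.
\begin{enumerate}
\item[(A)] For a time $s_0$, take $a=\delta I$.

\item[(B)] There is one stage of duration $\nu^{j+2}$ for each $j=J,J-1,\dots,3$. Put $i(j)=1$ for odd $j$ and $i(j)=2$ for even $j$. In stage $j$, the matrix $a$ is $\omega^2I$, except that we add
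\[
\delta\sum_m\vartheta^j_m(x)A^j_m(s,x_{i(j)})
\]
to its $i(j)$th diagonal entry. Here $s$ is the time elapsed in the stage, and $A^j_m$ is as in Lemma \ref{snap}, for $\mathcal L^j_m=\nu^j(m/K+\Z)$ and $\sigma=\nu^{j+2}$. The functions $\vartheta^j_1,\dots,\vartheta^j_K$ are smooth, take values in $[0,1]$ and have disjoint supports. We require $\vartheta^j_m=1$ on a set $E^j_m$. For $j<J$,
\[
E^j_m=\big\{x:\dist(x_{i(j+1)},\mathcal L^{j+1}_m)\le\nu^{j+1}/(3K)\big\}.
\]
The set $E^J_m$ consists of the points at depth at least $\nu^{J-1}/2$ in a slab of colour $m$. For $\vartheta^J_m$ we take the indicator of the points at depth at least $\nu^{J-1}/4$ in such a slab, mollified at radius $\nu^{J-1}/8$.

\item[(C)] There is one stage of duration $\nu^5$ for each $i=2,\dots,n$. We add $\delta A(s,x_i)$ to the $i$th diagonal entry of $\omega^2I$, where $A$ is as in Lemma \ref{snap} for $\nu^3\Z$.

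\item[(D)] For the remaining time up to $t+\tau$, take $a=\omega^2I$.
\end{enumerate}
Stages (A)--(C) last less than $\tau$. Thus (A) draws a colour, and (B) copies it back and forth between two coordinates at increasing scales.

The noise depends continuously on $\phi=(\phi^Q)_Q$ in the supremum norm, and its lower bound does not depend on $\phi$. Let $V^\phi$ be the solution with terminal value $v$, and put $v^\phi=V^\phi(t+s_0,\cdot)$. By Lemma \ref{stab}, the map $\phi\mapsto v^\phi$ is continuous.

\medskip
{\bf Step 2}: \emph{A point of colour $m$ is carried to $\Gamma_m$.} Let $x$ be at depth at least $\nu^{J-1}$ in a slab of colour $m$. Let $X$ be the process in (\ref{rep}) for $V^\phi$, started at $(t+s_0,x)$. Its coefficients are Lipschitz in space, and its drift is bounded by $\Lambda$. We claim that, with probability at least $1-\nu^5$,
\begin{equation}\label{route}
\dist(X_{t+\tau},\Gamma_m)\le\nu^{9/2},\qquad|X_{t+\tau}-x|\le3n\nu^3.
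\end{equation}

In stage $j$ of (B), as long as $X$ stays in $E^j_m$, it coincides with the process obtained by replacing $\sum_{m'}\vartheta^j_{m'}A^j_{m'}$ by $A^j_m$. Apply Lemma \ref{snap} to that process. Except with probability $C\exp(-c\delta\nu^{2-j})+o(1)$ as $\omega\to0$, the following holds. Coordinate $i(j)$ moves by at most $2\nu^j$ and ends within $2\Lambda\nu^{j+2}$ of $\mathcal L^j_m$. Every other coordinate moves by at most $2\Lambda\nu^{j+2}$.

For small $\nu$, these bounds keep the process in $E^j_m$ throughout the stage. For $j=J$ this is because its displacement is $O(\nu^J)$. For $j<J$ it follows from the result of the preceding stage, because
\[
2\Lambda\nu^{j+3}+2\Lambda\nu^{j+2}<\nu^{j+1}/(3K).
\]
By induction, the first coordinate ends (B) within $2\Lambda\nu^5$ of $\mathcal L^3_m$. In the same way, (C) brings each other coordinate within $2\Lambda\nu^5$ of $\nu^3\Z$. Once placed, a coordinate moves by at most $2\Lambda\tau$, except with probability $o(1)$. In total each coordinate moves by at most $3\nu^3$. This gives (\ref{route}), except with probability
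\[
Cn\sum_{j\ge3}\exp(-c\delta\nu^{2-j})+o(1).
\]
The first term is at most $\nu^5/2$ for $\nu<\nu_0$. We fix $\omega$, independently of $\phi$, so that the second is at most $\nu^5/2$ and $\omega^2\le\delta$. The claim follows.

On the event (\ref{route}), $v(X_{t+\tau})$ is within $2\eta$ of $y_m(x)+Dy_m(x)(X_{t+\tau}-x)$. Moreover, $|\E[X_{t+\tau}-x]|\le C\tau$ and $\E|X_{t+\tau}-x|^2\le C\tau$. We use the Cauchy--Schwarz inequality on the exceptional event. Then (\ref{rep}) gives
\[
|v^\phi(x)-y_m(x)|\le2\eta+C\nu^5.
\]
The points at depth less than $\nu^{J-1}$ in their slab fill a fraction at most $2(K+n)\nu^5$ of each cube. Since $s_0\le\nu^5$, we obtain for all $\phi$ and $Q$
\begin{equation}\label{avg}
\Big|\frac1{|Q|}\int_Qv^\phi\,dx-\sum_m\phi^Q_my_m(x_Q)\Big|\le2\eta+C\nu^5=:\eta'.
\end{equation}
This fixes the constant $C$ of the statement.

\medskip
{\bf Step 3}: \emph{Removal of the error.} Triangulate the polytope $\conv\{y_m(x_Q):m\le K\}$. This gives a continuous map $z\mapsto\phi^Q(z)$ from it to the probability vectors, with $\sum_m\phi^Q_m(z)y_m(x_Q)=z$. For $z=(z_Q)_Q$ in $\prod_Q(F(x_Q)+\B_{\eta'})$, put $\phi(z)=(\phi^Q(z_Q))_Q$ and
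\[
\Psi(z)_Q=F(x_Q)+z_Q-\frac1{|Q|}\int_Qv^{\phi(z)}\,dx.
\]
By (\ref{avg}), the continuous map $\Psi$ sends this product of balls into itself. Brouwer's theorem gives a $\phi$ for which the mean of $v^\phi$ on every cube $Q$ is exactly $F(x_Q)$.

It remains to cross stage (A). Let $\mathcal N$ be the centred Gaussian density with covariance $\delta s_0I$. By (\ref{rep}) and Girsanov's theorem,
\[
\|V^\phi(t,\cdot)-\mathcal N*v^\phi\|\le C\sqrt{s_0}.
\]
Any translate of $\mathcal N$ differs from its averages on the cubes by at most $Cs_0\|D\mathcal N\|_{L^1}\le C\sqrt{s_0}$ in $L^1$. Therefore
\[
\Big\|V^\phi(t,\cdot)-\mathcal N*\sum_QF(x_Q)1_Q\Big\|\le C\sqrt{s_0}.
\]
As $J\to\infty$ we have $s_0\to0$, and the last convolution converges uniformly to $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
{\bf Step 1}: \emph{The terminal payoff.} Let $v_1,\dots,v_{N+1}$ be the vertices of a simplex containing $\B_1$. Choose a smooth $\Z^n$-periodic map $\psi$ which equals $v_m$ near $(m/(N+1),0,\dots,0)$ for each $m$. Choose $c_1>0$ with $c_1\|\psi\|_{C^1}\le\delta/2$. Let $\nu_1$ be the reciprocal of a large integer, and let $\gamma$ be smooth and within $\nu_1^5$ in $C^1$ of
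\[
g(x)+c_1\nu_1^3\psi(x/\nu_1^3).
\]
Then $\|\gamma-g\|_{C^1}\le\delta$. Call a function \emph{reachable at time $t$} if it is a uniform limit of functions $V^{a,\gamma}(t,\cdot)$, with step noises on $[t,T]$ bounded by $2\delta$.

Apply Lemma \ref{mix} with $\nu=\nu_1$, $v=\gamma$ and $y_m=g+c_1\nu_1^3v_m$. Since $g\in C^1$, we may take $\eta=o(\nu_1^3)$. Put $T_1=T-(n+2)\nu_1^5$ and $\varepsilon=c_1\nu_1^3/4$. We fix $\nu_1$ so small that $T_1>t_0$, $C_0(T-T_1)\le\varepsilon$, and
\begin{equation}\label{seed}
\text{every continuous $F$ with $\|F-g\|\le2\varepsilon$ is reachable at time $T_1$.}
\end{equation}

\medskip
{\bf Step 2}: \emph{The induction.} Take $\kappa,M$ from Lemma \ref{fin} for these $T_1$ and $\varepsilon$. We shall choose $R$ in Step 3, depending only on $\kappa$, $M$ and the game. It determines $\lambda$, $y_1,\dots,y_K$ and $P$. Finally, let $\nu$ be the reciprocal of a large integer, and put
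\[
h=(T_1-t_0)\nu^4,\qquad t_k=t_0+kh,\quad0\le k\le\nu^{-4}.
\]
Note that $\tau\ll\nu^{9/2}\ll h\ll\nu^3$. Below, $o(1)$ refers to $\nu\to0$ and is uniform in all indices and points.

Call a continuous $F$ \emph{interior at time $t$} if $F(x)+\B_{\kappa h}\subset P(t,x)$ for all $x$. This is a convex condition on $F(x)$. By (a), each $P(t,x)$ has nonempty interior, which contains the barycentre $\bar y=K^{-1}\sum_my_m$. By compactness, $\bar y(t,\cdot)$ is interior at every time $t\le T_1$ when $\nu$ is small. We prove by backward induction that
\begin{equation}\label{ind}
\text{every function interior at time $t_k$ is reachable at time $t_k$.}
\end{equation}
At time $T_1$ this follows from (a) and (\ref{seed}).

Assume (\ref{ind}) for $k+1$. For each $m$ and each $z\in\Gamma_m$, take $p$ and $\zeta$ from (b) for $(m,t_k,z)$. Let $\pi_R$ be the projection of $\R^n$ onto $\{|\xi|\le R\}$, and consider
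\begin{equation}\label{target}
y_m(t_{k+1},x)+h\zeta\big(\pi_R((x-z)/h)\big).
\end{equation}
By (b), this satisfies the interior condition on the ball $|x-z|<\nu^3/(2K)$. These balls are pairwise disjoint. Interpolating with $\bar y(t_{k+1},\cdot)$ by cutoffs, we obtain an interior function which equals (\ref{target}) for $|x-z|\le\nu^3/(4K)$, for all $m$ and $z$.

By the induction hypothesis, there is a step noise on $[t_{k+1},T]$ for which $V(t_{k+1},\cdot)$ is within $h^2$ of this function. Extend the noise by
\[
a=hI\qquad\text{on }[t_k+\tau,t_{k+1}].
\]

\medskip
{\bf Step 3}: \emph{The solution near a point $z\in\Gamma_m$.} For $0\le s\le1-\tau/h$ and $\xi\in\R^n$, put
\[
W(s,\xi)=\frac{V(t_{k+1}-hs,z+h\xi)-y_m(t_k,z)}{h}-p\xi+(1-s)H(t_k,z,p).
\]
Then
\[
\partial_sW-\tfrac12\Delta W=H(t_{k+1}-hs,z+h\xi,p+DW)-H(t_k,z,p).
\]
By (\ref{lip}), the right side is bounded by $C_M(|DW|+h(1+|\xi|))$. Here and below $C_M$ depends only on $M$ and the game.

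We use the norm $\|w\|_*=\sup_\xi\exp(-|\xi|)|w(\xi)|$. For $|\xi|\le\nu^3/(4Kh)$, formulas (\ref{zeta}) and (\ref{target}) and Taylor's formula give
\[
W(0,\xi)=\big(p-Dy_m(t_k,z)\big)(\pi_R(\xi)-\xi)+O\big(h(1+|\xi|^2)\big).
\]
For larger $|\xi|$ we have $|W(0,\xi)|\le C(h^{-1}+|\xi|)$. Since $\nu^3/(4Kh)$ is of order $1/\nu$, it follows that
\[
\|W(0)\|_*\le2M\exp(-R)+o(1).
\]
For $s\le1$, the heat semigroup is bounded for $\|\cdot\|_*$, and its gradient has norm at most $Cs^{-1/2}$. Duhamel's formula gives
\[
\|DW(s)\|_*\le Cs^{-1/2}\|W(0)\|_*+C_M\int_0^s(s-r)^{-1/2}\big(\|DW(r)\|_*+h\big)\,dr.
\]
By the singular Gronwall lemma, $\|DW(s)\|_*\le C_Ms^{-1/2}(\|W(0)\|_*+h)$. A second use of Duhamel's formula yields
\[
\|W(s)\|_*\le C_M\exp(-R)+o(1).
\]
We choose $R$ so that $C_M\exp(-R)\le\kappa/8$. Take $s=1-\tau/h=1-o(1)$ and $|\xi|\le\nu^{9/2}/h=o(1)$. For small $\nu$ we get
\[
|V(t_k+\tau,x)-y_m(t_k,x)|\le\kappa h/4\qquad\text{if }\dist(x,\Gamma_m)\le\nu^{9/2}.
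\]

\medskip
{\bf Step 4}: \emph{Conclusion.} Apply Lemma \ref{mix} on $[t_k,t_k+\tau]$ to $v=V(t_k+\tau,\cdot)$ and the functions $y_m(t_k,\cdot)$, with $\eta=\kappa h/4$. Their Taylor remainders are $O(\nu^6)=o(h)$. The bound $M'$ is independent of $k$ and $\nu$, because $\|V\|\le\|\gamma\|+T\|f\|$. For small $\nu$ we have $2\eta+C\nu^5\le\kappa h$. So every function interior at time $t_k$ is reachable, which proves (\ref{ind}).

Finally, $e+\B_\kappa\subset P(t_0,x_0)$ by (a). Hence the constant $e$ satisfies the interior condition near $x_0$. Interpolating it with $\bar y(t_0,\cdot)$ gives an interior function $F$ with $F(x_0)=e$. By (\ref{ind}), $F$ is reachable at time $t_0$. Choose a step noise which achieves accuracy $\delta$, and extend it by $\delta I$ before $t_0$.
\end{proof}

\end{document}
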